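\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\Airy}{\mathrm{Airy}(\beta)}

\begin{document}
\title{A complete Edgeworth expansion at the edge of $\beta$-additions}
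\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keating and Xu proved that the upper edge of a $\beta$-addition of finitely many Gaussian and Laguerre ensembles converges to the $\Airy$ point process, provided that all free cumulants are nonnegative. We upgrade this limit to an asymptotic expansion to all orders, for smooth observables of the whole edge process. It holds for every $\beta>0$, uniformly over the ergodic measures of the $\beta$-corners process, with no condition on the signs, the ranks or the number of the summands. The expansion has a closed form: it is the exponential of a linear combination of commuting edge versions of the symmetric Dunkl operators, with coefficients read off from the Voiculescu transform. We compute the first two corrections and find the exact rate of convergence, which is $N^{-2/3}$ for the additions of Keating and Xu.
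\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
Adding independent invariant Hermitian matrices multiplies their spherical transforms. For general $\beta>0$ there are no such matrices, but the transform survives as the Type-A Bessel generating function, and the product rule serves as the definition of $\beta$-addition \cite{GM,BCG}. For Gaussian and Laguerre summands the result is a probability measure. It is a marginal of an ergodic measure of the $\beta$-corners process; these were classified in \cite{OV} for $\beta=2$ and in \cite{AN} for all $\beta$.

The largest eigenvalues of one Gaussian or Laguerre $\beta$-ensemble converge to the $\Airy$ process \cite{RRV}. Keating and Xu \cite[Theorem 1.2]{KX} extended this to additions, by expanding high powers of Dunkl operators into random walks as in \cite{GXZ}. They assume that the number of summands and their weights are fixed, that every Laguerre summand has full rank, and that all free cumulants are nonnegative. They conjecture that the last assumption is superfluous. Other approaches to $\Airy$ use characterizations of the limit, through pole evolution \cite{HZ,HXX} or loop equations \cite{BH}.

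Finite size corrections have been studied mostly for $\beta=1,2,4$. The rate $N^{-2/3}$ for the largest eigenvalue is proved in \cite{EK,Ma} for white Wishart matrices and in \cite{JM} for Gaussian matrices. Bornemann \cite{Bo} found further terms for these ensembles, see also \cite{FRS} for the density, and \cite{LMZ} gives all orders for unitary invariant ensembles. For sample covariance matrices with a general population, \cite{SX} gives the rate $N^{-1/3+o(1)}$. We know of no rate in the literature for $\beta$-additions at general $\beta$.

In this text we expand the law of the entire edge process of an ergodic $\beta$-addition to all orders in one explicit small parameter. The leading term is the theorem of \cite{KX} without the three assumptions above.

\subsection{Matrix additions for general $\beta$}
Put $\theta=\beta/2$ and $W_N=\{\lambda_1\ge\dots\ge\lambda_N\}$, and let $B_\lambda(x)$ be the multivariate Bessel function with parameter $\beta$. Let $\omega=(\gamma_1,\gamma_2,(\alpha_j)_{j\ge1})$ consist of real numbers with $\gamma_2\ge0$ and $\sum\alpha_j^2<\infty$. By \cite{AN}, there is a unique probability measure $P_{N,\omega}$ on $W_N$ with
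\begin{equation}\label{eq:bgf}
\E B_\lambda(\theta x)=\prod_{i=1}^N\exp\Big(\theta\int_0^{x_i}R\Big)\quad(x\in\ii\R^N),\qquad
R(x)=\gamma_1+\gamma_2x+\sum_j\frac{\alpha_j^2x}{1-\alpha_jx}.
\end{equation}
For $\beta=1,2,4$ it describes the spectrum of $\gamma_1I+\sqrt{\gamma_2}X+\sum_j\alpha_j(g_jg_j^*-I)$, where $X$ is a Gaussian matrix and the $g_j$ are Gaussian vectors. An $N\times L$ Laguerre summand of weight $\alpha$ corresponds to $L$ parameters equal to $\alpha$.

\subsection{Main result}
Let
\[
\kappa=\frac2\beta-1,\qquad n=N-\kappa,\qquad V(x)=\frac nx+R(x),
\]
and assume $n>0$. Let $b_+\in(0,\infty]$ be the smallest positive pole of $R$. The function
$x^2V'(x)=-n+\gamma_2x^2+\sum_j\big(\frac{\alpha_jx}{1-\alpha_jx}\big)^2$
increases on $(0,b_+)$. It has a unique zero $z$ there if $\gamma_2>0$, or some $\alpha_j$ is positive, or more than $n$ of them are negative. We assume this, and set
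\begin{equation}\label{eq:par}
\mu=V(z),\quad \sigma=\Big(\frac{V''(z)}2\Big)^{1/3},\quad c_l=\frac{V^{(l)}(z)}{l!\,\sigma^{l+1}},\quad
\eps=\frac1{\sigma\min(z,\,b_+-z)}.
\end{equation}
Lemma \ref{lem:V} shows that $\sigma>0$, that $c_l=O(\eps^{l-2})$, and that $\eps\to0$ if and only if $c_4\to0$. We encode the rescaled eigenvalues $\lambda_i'=(\lambda_i-\mu)/\sigma$ by
\begin{equation}\label{eq:S}
S(\zeta)=\sum_{i=1}^N\frac1{\zeta-\lambda_i'}-\sigma z .
\end{equation}

\begin{definition}
Let $\varpi(\zeta)=(1+|\zeta|^2)/|\operatorname{Im}\zeta|$. A \emph{polynomial observable} is a finite sum of integrals $\int S(\zeta_1)\cdots S(\zeta_k)\,\varrho(d\zeta)$, where $\varrho$ is a complex measure on $(\C\setminus\R)^k$ that integrates all powers of $\prod_j\varpi(\zeta_j)$. The class $\cC$ consists of the functions $f=\Theta(L_1,\dots,L_k)$, where the $L_j$ are real polynomial observables and $\Theta$ is smooth, with all derivatives of polynomial growth. The subclass $\cC_0$ consists of those with $L_j=\sum_i\phi_j(\lambda_i')$ and $\phi_j\in C_c^\infty(\R)$.
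\end{definition}

The inclusion $\cC_0\subset\cC$ is the Helffer--Sj\"ostrand formula $\phi(x)=\int(\zeta-x)^{-1}\varrho_\phi(d\zeta)$, where $\varrho_\phi$ is a measure as above with total mass zero. Thus $\cC$ covers all correlation functions tested against $C_c^\infty$, and the Laplace functional of the point process.

Let $\xi_i$ be independent Gamma variables with shape $\theta$ and mean $1$. Let $\cG$ be obtained from \eqref{eq:S} by replacing the $i$th numerator by $\xi_i$. Define
\begin{equation}\label{eq:T}
S_v=S+\partial_\zeta\log(1-v\cG),\qquad T_vf(S)=\E_\xi f(S_v).
\end{equation}
Write the Taylor series of $T_v$ at $v=0$ as
\[
\sT(v)=\exp\Big(\sum_{l\ge0}v^{l+1}\sH_l\Big).
\]
By Lemma \ref{lem:ops}, the $\sH_l$ are commuting operators on $\cC$ that depend only on $\beta$. Give $c_l$ the \emph{weight} $l-2$, and let $[\,\cdot\,]_m$ be the part of weight at most $m$ of a power series in $c_3,c_4,\dots$

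\begin{thm}[Edge expansion of $\beta$-additions]\label{thm:main}
Fix $\beta>0$. There is a random meromorphic function $S^{\rm Ai}$, whose law depends only on $\beta$ and whose poles form the $\Airy$ process, with the following property. Write $\langle f\rangle=\E f(S^{\rm Ai})$. For every $f\in\cC$ and $m\ge0$ there are $C,\eps_0>0$ such that, for all $N$ and $\omega$ with $\eps\le\eps_0$,
\begin{equation}\label{eq:main}
\bigg|\E f(S)-\Big\langle\Big[\exp\Big(\sum_{l\ge3}c_l\sH_l\Big)\Big]_mf\Big\rangle\bigg|\le C\eps^{m+1}.
\end{equation}
Along any sequence of pairs $(N,\omega)$ with $\eps\to0$, the variables $\lambda_1',\lambda_2',\dots$ converge jointly in distribution to $\Airy$.
\end{thm}

This is the form of the classical Edgeworth series, with $c_l$ in place of the cumulants and $\sH_l$ in place of the derivatives. The first terms can be written with the vector fields $X_p=\sum_i(\lambda_i')^p\,\partial/\partial\lambda_i'$, which preserve $\cC_0$.

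\begin{thm}[Exact rate]\label{thm:rate}
Let $\mu_*=\mu-\frac12\kappa c_3\sigma$.

(1) For $f\in\cC_0$, viewed as a function of the points, and uniformly over all $(N,\omega)$ with $\eps$ small,
\begin{equation}\label{eq:second}
\E f\Big(\frac{\lambda-\mu_*}\sigma\Big)=\langle f\rangle+\Big(\frac{c_4}5-\frac{c_3^2}4\Big)\langle X_2f\rangle+\frac2\beta\Big(\frac{c_3^2}8-\frac{c_4}5\Big)\langle X_0^2f\rangle+O(\eps c_4).
\end{equation}
In particular the left side is $\langle f\rangle+O(c_4)$.

(2) There are $\delta>0$ and linear statistics $f_1,\dots,f_4\in\cC_0$, depending only on $\beta$, such that
\[
\max_j\Big|\E f_j\Big(\frac{\lambda-\mu'}{\sigma'}\Big)-\langle f_j\rangle\Big|\ge\delta c_4
\quad\text{whenever}\quad \eps\le\delta,\ \ |\mu'-\mu|\le\delta\sigma,\ \ |\sigma'-\sigma|\le\delta\sigma .
\]
\end{thm}

When $\eps\to0$, any centering and scaling that produce the $\Airy$ limit eventually satisfy the conditions in (2). So the best possible rate has exactly the order $V''''(z)/V''(z)^{5/3}$.

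\begin{example}
The additions of \cite{KX} have $R(x)=Na_0x+\sum_{i\le k}L_ia_i/(1-a_ix)$, with fixed $a_0\ge0$, fixed $a_i\neq0$, and $L_i/N\to\ell_i$. Allow any signs of $a_1,\dots,a_k$ and any $\ell_i>0$. Suppose that some $a_i$ with $i\ge0$ is positive, or that $\sum\ell_i>1$. Then $z$ converges to a point of $(0,b_+)$, so
\[
\sigma\asymp N^{1/3},\qquad\eps\asymp N^{-1/3},\qquad c_4\asymp N^{-2/3}.
\]
We obtain the theorem of \cite{KX} and its conjectured extension to negative cumulants, with the exact rate $N^{-2/3}$ and all corrections.
\end{example}

\begin{example}
If all $\ell_i\ge1$, as in \cite{KX}, the only case left is one negative Laguerre summand with $L/N\to1$. There $\eps^{-3}=n(1-\sqrt{n/L})$. If $L-N\to\infty$ we get the $\Airy$ limit, compare \cite{LVX}, with exact rate $(L-N)^{-2/3}$. If $L-N$ is fixed, the limit is the hard edge process of \cite{RR}.
\end{example}

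\begin{remark}
The error bounds concern smooth observables. We do not prove them in Kolmogorov or total variation distance; see Section \ref{sec:further}. As a check, inserting $f=\mathbf 1[\lambda_1'\le y]$ formally in \eqref{eq:second} for the GUE gives the correction $\frac14N^{-2/3}(\frac15y^2F_2'-\frac3{10}F_2'')$ to the Tracy--Widom law $F_2$, as in \cite{Bo}.
\end{remark}

\subsection{Proof ingredients}
The proof is a replacement argument in the spirit of Lindeberg. As in \cite{HZ,BH}, it works with the Stieltjes transform rather than with single particles.

Section \ref{sec:bgf} builds the ensembles from the rank one additions of \cite{FR,DEKV}. Seen from the edge, adding a rank one term and passing to a corner are both instances of $T_v$, whose Taylor coefficients are studied in Section \ref{sec:ops}. Section \ref{sec:tail} bounds the Taylor remainders. There we add a row and tilt its diagonal entry, which does not change the original ensemble. This is modeled on the use of boundary weights in last passage percolation \cite{EJS}.

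Section \ref{sec:asym} shows that $f\mapsto\E[\exp(-\sum c_l\sH_l)f]$ is almost unchanged when we add one dimension and one suitable rank one term. Repeating this step leads to a large Laguerre ensemble, and Section \ref{sec:proof} concludes with \cite{RRV}. The coefficients in \eqref{eq:second} are then computed on a Gaussian ensemble with one spike, from a finite $N$ relative of the equation of Bloemendal and Vir\'ag \cite{BV}.

\medskip
\noindent\textbf{Notations.} We write $p_k(x)=\sum_ix_i^k$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The derivative of $f$ at $S$ in the direction $g$ is $df[g]$, and $\E f$ means $\E f(S)$. Constants depend only on $\beta$, the observables and the order of the expansion, and $\eps$ is assumed small in terms of the same data.

\section{Bessel generating functions}\label{sec:bgf}
\subsection{Corners and rank one additions}
The function $B_\lambda(x)$ is entire, and $B_\lambda(x)=B_x(\lambda)$. A finite complex measure on $W_N$ is determined by its Bessel transform on $\ii\R^N$, and L\'evy's continuity theorem holds for this transform \cite{RV}.

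Given $\Lambda\in W_{N+1}$, its \emph{corner} $\lambda\in W_N$ consists of the roots of $\sum_i\xi_i\prod_{j\ne i}(\zeta-\Lambda_j)$. It interlaces with $\Lambda$. The branching rule (see \cite{GM,BCG}) reads
\begin{equation}\label{eq:branch}
B_\Lambda(x,u)=\E_\xi\big[B_\lambda(x)e^{u\tau}\big],\qquad \tau=p_1(\Lambda)-p_1(\lambda)=\frac{\sum_i\xi_i\Lambda_i}{p_1(\xi)}.
\end{equation}
Take $\Lambda\sim P_{N+1,\omega}$. The product form of \eqref{eq:bgf} then gives
\begin{equation}\label{eq:indep}
\lambda\sim P_{N,\omega},\qquad \tau\text{ is independent of }\lambda,\qquad \E e^{\theta w\tau}=\exp\Big(\theta\int_0^wR\Big)\quad(0\le w<b_+).
\end{equation}
Also $\E p_1(\lambda)=NR(0)=N\E\tau$.

For $b\ne0$, let $\cK_b(\lambda,\cdot)$ be the law of the spectrum $\nu$ of $\operatorname{diag}(\lambda)+b^{-1}\sqrt\xi\sqrt\xi^{\,T}$. Equivalently,
\begin{equation}\label{eq:secular}
\prod_i\frac{\zeta-\nu_i}{\zeta-\lambda_i}=1-\frac{G_\lambda(\zeta)}b,\qquad G_\lambda(\zeta)=\sum_i\frac{\xi_i}{\zeta-\lambda_i}.
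\end{equation}
For distinct $\lambda_i$, the density of $\nu$ on the interlacing region is \cite{FR}
\begin{equation}\label{eq:dens}
\frac{(\theta|b|)^{\theta N}}{\Gamma(\theta)^N}\frac{\Delta(\nu)}{\Delta(\lambda)^{\beta-1}}\prod_{i,j}|\nu_i-\lambda_j|^{\theta-1}e^{-\theta b(p_1(\nu)-p_1(\lambda))}.
\end{equation}
The next relation underlies the $\beta$-Wishart construction of \cite{DEKV}. We include a proof in the Appendix.

\begin{lem}\label{lem:eigen}
If all $|\operatorname{Re}x_i|<|b|$, then $\int B_\nu(\theta x)\,\cK_b(\lambda,d\nu)=B_\lambda(\theta x)\prod_i(1-x_i/b)^{-\theta}$.
\end{lem}

Hence the kernels $\cK_b$ commute, and applying $\cK_b$ to $P_{N,\omega}$ adds $1/(b-x)$ to $R$. We call this \emph{adding the pole} $b$. The \emph{finite ensemble} $(N;b_1,\dots,b_M)$ is obtained by adding $M$ poles to the zero vector.

Up to a shift, every $P_{N,\omega}$ is a weak limit of finite ensembles: keep the first $M$ parameters $\alpha_j$ and add $M$ copies of $\sqrt{\gamma_2/M}$. The functions $V$ then converge locally uniformly away from their poles, so all quantities in \eqref{eq:par} converge.

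\subsection{Connection to free probability}
The function $V$ is a finite $N$ version of the Voiculescu transform in \cite{KX}. Scaling the eigenvalues does not change $c_l$, $\eps$ or $S$. We call an ensemble \emph{normalized} if $\sigma=1$. Set
\[
v_0=-\frac1z,\qquad v_j=\frac{\alpha_j}{1-\alpha_jz}>v_0\quad(j\ge1).
\]
Sums over $j$ are over $j\ge1$. For a finite ensemble, $v_j=1/(b_j-z)$ and
\begin{equation}\label{eq:miwa}
V(z+x)=\sum_j\frac{v_j}{1-v_jx}-\frac{nv_0}{1-v_0x}.
\end{equation}

\begin{lem}\label{lem:V}
We have $V''(z)>0$. For a normalized ensemble, $\pi=\gamma_2|v_0|\delta_0+\sum_jv_j^2(v_j-v_0)\delta_{v_j}$ is a probability measure on $(v_0,\eps]$, and
\begin{equation}\label{eq:Vrep}
V(z+x)-\mu=\frac{x^2}{1-v_0x}\int\frac{\pi(dv)}{1-vx}.
\end{equation}
Moreover $n\ge\eps^{-3}/2$, $c_4\ge v_0^2/2$, and
\begin{equation}\label{eq:cbounds}
\tfrac12\min(\eps^2,\eps^5)\le c_4\le3\eps^2,\qquad c_3^2\le4c_4,\qquad |c_l|\le2(l-1)\eps^{l-4}c_4\quad(l\ge4).
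\end{equation}
\end{lem}
\begin{proof}
The equation $V'(z)=0$ says $nv_0^2=\gamma_2+\sum v_j^2$. Substitute this into
\[
V(z+x)-\mu=x^2\Big(\sum_j\frac{v_j^3}{1-v_jx}-\frac{nv_0^3}{1-v_0x}\Big).
\]
This gives \eqref{eq:Vrep}, and shows that $V''(z)/2$ is the mass of $\pi$. In particular $1\le2\eps\,nv_0^2\le2n\eps^3$.

Expanding \eqref{eq:Vrep} gives $c_{l+2}=\int\sum_{i=0}^lv_0^iv^{l-i}\pi(dv)$. Therefore $c_4\ge\frac12\int(v^2+v_0^2)\pi(dv)$, and the upper bounds in \eqref{eq:cbounds} follow. For the lower bound, either $\eps=|v_0|$, or $\eps=v_j$ for some $j$, in which case $\pi(\{\eps\})\ge\eps^3$.
\end{proof}

\section{Dunkl actions at the edge}\label{sec:ops}
A \emph{configuration} is a function $S(\zeta)=\sum_{i\le N}(\zeta-x_i)^{-1}-z$ with $x_i,z\in\R$. By the Nevanlinna representation, every analytic map $g$ of the upper half-plane into the closed lower half-plane satisfies
\begin{equation}\label{eq:herglotz}
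|g(\zeta)|\le C\varpi(\zeta)|g(\ii)|.
\end{equation}
Hence each $f\in\cC$ obeys $|f(S)|\le C(1+|S(\ii)|)^C$ on configurations and their locally uniform limits, and is continuous on this set. We regard observables as functions on this set.

Multiplying the points by $t>0$ and dividing $z$ by $t$ turns $S$ into $t^{-1}S(\cdot/t)$. We denote the induced operator on observables by $t^{\sD}$, so that $\sD f=-df[(\zeta S)']$.

\begin{lem}\label{lem:ops}
The operators $\sH_l$ and $\sD$ map $\cC$ to itself, by formulas that involve neither $N$ nor $z$. The operator $\sH_0f=-df[S']$ generates translations of the points, and
\begin{equation}\label{eq:comm}
[\sH_k,\sH_l]=0,\qquad[\sH_l,\sD]=(l+1)\sH_l .
\end{equation}
\end{lem}
\begin{proof}
Given $S$, the joint cumulant of $\cG(\zeta_1),\dots,\cG(\zeta_k)$ is $(k-1)!\,(-\theta)^{1-k}S[\zeta_1,\dots,\zeta_k]$, where the brackets denote a divided difference. So each Taylor coefficient of $T_vf$ is a finite sum of derivatives of $\Theta$ times integrals of products of divided differences of $S$.

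Write each divided difference as a Cauchy integral over the boundary of the union of the discs of radius $\frac12\min_j|\operatorname{Im}\zeta_j|$ about its nodes. This shows that the coefficients lie in $\cC$. The same argument applies to $\sD f$.

Now fix $N$ and $z$. By \eqref{eq:secular}, for small $v\neq0$ the operator $T_v$ acts on the points as $\cK_{z+1/v}$. By the resolvent expansion, its Taylor remainders are bounded uniformly in the positions of the points. Thus $T_vT_{v'}f$ has the asymptotic expansion $\sT(v)\sT(v')f$, and the first relation follows because the kernels commute. The second follows from $T_v\,t^{\sD}=t^{\sD}\,T_{tv}$, which is immediate from \eqref{eq:T}.
\end{proof}

\begin{remark}
Let $\mathcal D_i$ be the Dunkl operators in the positions of the points. By Lemma \ref{lem:eigen}, on Bessel functions, and so on symmetric polynomials,
\[
\sH_l=\frac\theta{l+1}\sum_i\Big((\mathcal D_i/\theta-z)^{l+1}-(-z)^{l+1}\Big).
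\]
For instance, $\sH_1$ generates Dyson Brownian motion with drift $-z$. Definition \eqref{eq:T} makes the cancellation of the large terms in this formula automatic.
\end{remark}

\section{Tail estimates}\label{sec:tail}
We will compare several ensembles in the same coordinates. So in this section $z>0$ and $\mu\in\R$ are free parameters, and
\[
Q(x)=V(z+x)-\mu,\qquad S(\zeta)=\sum_i\frac1{\zeta-(\lambda_i-\mu)}-z,\qquad \cG_v=\frac{\cG}{1-v\cG}.
\]
For $v>-1/z$ and $v\ne0$, the step $S\mapsto S_v$ adds the pole $z+1/v$. For $v=-1/z$ it passes to the corner, and so lowers $N$ by one. In both cases it adds $v/(1-vx)$ to $Q$.

\begin{definition}
An ensemble with coordinates $(z,\mu)$ is \emph{tame} if $z\ge16$, $b_+\ge z+3$, and
\[
|Q|\le7\ \text{ on }[0,2],\qquad Q(x)\ge\frac{z|x|}{2(z+x)}-7\ \text{ on }(-z,0).
\]
\end{definition}

For a normalized ensemble with $\eps\le1/16$, in its own coordinates, \eqref{eq:Vrep} gives $0\le Q\le5$ on $[0,2]$, and
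\[
Q(x)\ge\frac{x^2}{1+|x|}\cdot\frac z{z+x}\ge\frac{(z-1)|x|}{z+x}-1\quad\text{on }(-z,0).
\]
For $v\in[v_0,\eps]$ and $-z<x\le2$ we have $|v/(1-vx)|\le2\eps+\eps\max(-x,0)/(z+x)$. Consequently, \emph{the ensemble stays tame after at most $1/\eps$ steps with $v\in[v_0,\eps]$, or inverses of such steps}. This covers every use of tameness below.

\begin{lem}\label{lem:tilt}
Consider a tame ensemble, and subtract $\mu$ from all eigenvalues. For $s\ge1$,
\[
\PP\big[\lambda_1<s,\ G_\lambda(s)\ge ze^{-65s/z}\big]\ge1-Ce^{-\theta s}.
\]
The bound $\PP[\lambda_1\ge s]\le Ce^{-\theta s}$ needs only $b_+\ge z+3$ and $Q\le8$ on $[0,2]$.
\end{lem}
\begin{proof}
Take $(\Lambda,\lambda,\tau)$ as in \eqref{eq:indep}, all shifted by $\mu$. For $w>0$ put
\[
h_\Lambda(w)=w^{\theta n}\,\E\big[e^{\theta w(\tau-s)}\,\big|\,\Lambda\big],\qquad h(w)=\E h_\Lambda(w).
\]
We write $h(J)=\int_Jh$ for an interval $J$, and likewise $h_\Lambda(J)$. By \eqref{eq:indep},
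\begin{equation}\label{eq:logh}
(\log h)'(z+x)=\theta(Q(x)-s).
\end{equation}
Since $\theta n=\theta(N+1)-1$ and $\tau$ is a Dirichlet average of $\Lambda$, the function $h_\Lambda$ is a constant times the convolution of the functions $k_i(w)=w_+^{\theta-1}e^{\theta(\Lambda_i-s)w}$.

Let $I=[z,z+1]$. Let $\PP^*$ have density $h(I)^{-1}\int_Iw^{\theta n}e^{\theta w(\tau-s)}dw$ with respect to $\PP$. By independence, $\lambda$ has the same law under $\PP^*$ as under $\PP$. The law of $\Lambda$ is multiplied by $h_\Lambda(I)/h(I)$.

\emph{The top eigenvalue.} If $\Lambda_1\ge s-1$, then $\int_t^{t+1}k_1\le C\int_{t+1}^{t+2}k_1$ for all real $t$. Convolving with the other $k_i$ gives $h_\Lambda(I)\le Ch_\Lambda(I+1)$. Hence, by \eqref{eq:logh},
\begin{equation}\label{eq:top}
\PP^*[\Lambda_1\ge s-1]\le C\,h(I+1)/h(I)\le Ce^{-\theta s}.
\end{equation}
As $\lambda_1\le\Lambda_1$, this proves the last claim of the lemma.

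\emph{The lower bound.} Use fresh Gamma variables to form $G_\Lambda(s)=\sum_{i=0}^N\xi_i/(s-\Lambda_{i+1})$ and $G_\lambda(s)=\sum_{i=1}^N\xi_i/(s-\lambda_i)$. If $\Lambda_1<s$, the conditional density of $G_\Lambda(s)$ is $h_\Lambda/h_\Lambda(\R_+)$. Since $h_\Lambda(I)\le h_\Lambda(\R_+)$, every interval $J\subset(0,z)$ satisfies
\[
\PP^*[\Lambda_1<s,\ G_\Lambda(s)\in J]\le h(J)/h(I).
\]
Take $J=(0,ze^{-64s/z}]$ and write $z+x=ze^{-L/z}$. Then $|x|$ is a concave function of $L$ that vanishes at $0$, and $dL=\frac z{z+x}\,d|x|$. For $L\ge64s$ we have $|x|\ge1$, and tameness gives
\[
\int_x^0(Q-s)\ge|x|\Big(\frac L4-7-s\Big)\ge\frac L8 .
\]
So $h(J)\le Ch(z)e^{-8\theta s}$, while $h(I)\ge h(z)e^{-\theta(s+7)}$. Thus $h(J)/h(I)\le Ce^{-7\theta s}$.

If $\Lambda_1<s-1$, interlacing gives $G_\Lambda(s)\le G_\lambda(s)+\xi_0$. If in addition $G_\lambda(s)\le ze^{-65s/z}$ and $\xi_0\le e^{-65s/z}$, then $G_\Lambda(s)\in J$. The event on $\xi_0$ is independent of the other two, and has probability at least $ce^{-5\theta s}$ because $z\ge16$. Therefore
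\[
\PP^*\big[\Lambda_1<s-1,\ G_\lambda(s)\le ze^{-65s/z}\big]\le Ce^{-2\theta s}.
\]
Together with \eqref{eq:top}, this proves the lemma.
\end{proof}

\begin{prop}\label{prop:moments}
For each $p\ge1$ there is $C$ such that every tame ensemble with $z\ge C$ satisfies $\E|S(\ii)|^p\le C$, and $\E|\cG_v(\ii)|^p\le C$ for all $v\in[-1/z,1/4]$.
\end{prop}
\begin{proof}
Let $t\ge1$. Adding the pole $z+3$ keeps $Q\le8$ on $[0,2]$, and the new top eigenvalue is the largest solution of $\cG=3$. Apply the last claim of Lemma \ref{lem:tilt} to this ensemble at $s=t$, and the first claim to the original one at $s=3t$. Since $\cG$ decreases to the right of the spectrum, with probability $1-O(e^{-\theta t})$ we have
\[
ze^{-195t/z}-z\le\cG\le3\quad\text{on }[t,3t].
\]
On this event $\cG\ge-195t$ and $1-v\cG\ge\frac14e^{-195t/z}$ on $[t,3t]$. So $|\cG_v|\le\Gamma:=Cte^{195t/z}$ there.

Write $\cG_v(\zeta)=A-B\zeta+\sum_kq_k/(\zeta-x_k)$, where $B,q_k\ge0$ and $x_k\notin[t,3t]$. The bound $\cG_v(t)-\cG_v(3t)\le2\Gamma$ gives $B+\sum q_k/(1+x_k^2)\le Ct\Gamma$. Since $|2t-x_k|\ge c|\ii-x_k|$, we get $|\cG_v(\ii)-\cG_v(2t)|\le Ct^2\Gamma$. Thus
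\[
\PP\big[|\cG_v(\ii)|>Ct^3e^{195t/z}\big]\le Ce^{-\theta t},
\]
which bounds the $p$th moment when $z$ is large. Finally, $S(\ii)=\E_\xi\cG(\ii)$.
\end{proof}

\begin{cor}\label{cor:smooth}
Fix $f\in\cC$ and $K$. For tame ensembles with large $z$, the function $v\mapsto\E T_vf$ has $K$ uniformly bounded continuous derivatives on $[-1/z,1/4]$. Its Taylor coefficients at $0$ are those of $\E\sT(v)f$. Moreover,
\begin{equation}\label{eq:rem}
\partial_v\E T_vf=\sum_{l<K}(l+1)v^l\,\E T_v\sH_lf+O(|v|^K).
\end{equation}
\end{cor}
\begin{proof}
We have $\partial_vS_v=-\partial_\zeta\cG_v$ and $\partial_v\cG_v=\cG_v^2$. The function $S_v$ is a configuration, and $|S_v(\ii)-S(\ii)|\le1$ by the Schwarz--Pick lemma. By \eqref{eq:herglotz}, each derivative of $f(S_v)$ in $v$ is at most $C(1+|S(\ii)|+|\cG_v(\ii)|)^C$. Proposition \ref{prop:moments} gives the first two claims. Then \eqref{eq:rem} follows from Taylor's formula and $\sT'(v)=\sT(v)\sum_l(l+1)v^l\sH_l$.
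\end{proof}

In the same way, small translations and dilations of $S$, and the addition of a small constant to $S$, can be Taylor expanded under the expectation with uniformly bounded remainders.

\section{Asymptotics}\label{sec:asym}
In this section $(N;b_1,\dots,b_M)$ is a normalized finite ensemble, and its coordinates $z,\mu$ are frozen. Let $\E^\circ$ refer to $(N+1;b_1,\dots,b_M)$ in the same coordinates, so that $\E f=\E^\circ T_{v_0}f$. We regard $\E f$ as a function of $v_1,\dots,v_M$, and also define
\[
\partial_{v_0}\E f:=\partial_v\,\E^\circ T_vf\big|_{v=v_0}.
\]

\subsection{An exact identity}
\begin{lem}\label{lem:exact}
For $f\in\cC$,
\[
\sum_jv_j\partial_{v_j}\E f-nv_0\partial_{v_0}\E f=\E(\sD+\mu\sH_0)f .
\]
\end{lem}
\begin{proof}
Dividing all $b_j$ by $t$ multiplies the eigenvalues by $t$. The derivative of $S$ at $t=1$ is $-(\zeta S)'-z-\mu S'$. Hence
\begin{equation}\label{eq:scale}
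-\sum_jb_j\partial_{b_j}\E f=\E(\sD+\mu\sH_0)f-z\,\E\,df[1].
\end{equation}
The variables $\xi_i/b_j$ used by $\cK_{b_j}$ have density proportional to $|x|^{\theta-1}e^{-\theta b_jx}$ on a half-line, and their sum over all steps is $p_1(\lambda)$. Hence
\begin{equation}\label{eq:cov}
\sum_j\partial_{b_j}\E f=-\theta\operatorname{Cov}(p_1(\lambda),f).
\end{equation}

Now let $\lambda$ be the corner of $\Lambda$, and put $w=z+1/v$. In the unshifted spectral variable, $S_v$ depends on $w$ and $\xi$ only through $\partial_\zeta\log(w-G_\Lambda)$. So $\partial_wS_v=-(1/G_\Lambda)'$ at $w=0$. Consider the vector field
\[
Y=\sum_i\frac{\xi_i\Lambda_i}{p_1(\xi)}\,\partial_{\xi_i},\qquad\text{for which}\qquad YG_\Lambda=\frac{\zeta G_\Lambda}{p_1(\xi)}-1 .
\]
At $w=0$ we get $YS_v=\partial_wS_v+1/p_1(\xi)$.

The divergence of $Y$ with respect to the law of $\xi$ is $(\theta p_1(\Lambda)-\tau)/p_1(\xi)-\theta\tau$. Integration by parts produces no boundary terms, because of the factors $\xi_i$ in $Y$. The sum $p_1(\xi)$ is independent of $(\Lambda,\lambda)$, and $\E[1/p_1(\xi)]=1/n$. Since $\theta p_1(\Lambda)-\tau-\theta n\tau=\theta(p_1(\lambda)-N\tau)$, we obtain
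\[
n\,\partial_w\E^\circ T_vf\big|_{w=0}+\E\,df[1]=-\theta\,\E\big[(p_1(\lambda)-N\tau)f\big].
\]
By \eqref{eq:indep}, the right side equals \eqref{eq:cov}. Multiply by $z$ and combine with \eqref{eq:scale}. The terms $df[1]$ cancel, and $v\partial_v=-(w-z)\partial_w$ gives the claim.
\end{proof}

\subsection{Approximate scale invariance}
\begin{prop}\label{prop:invariance}
For $f\in\cC$ and $K\ge4$, with $c_2=1$,
\[
\E\Big[\Big(\sD-\sum_{l=2}^{K-1}(l+1)c_l\sH_l\Big)f\Big]=O(\eps^{K-2}).
\]
\end{prop}
\begin{proof}
For $0\le j\le M$ let $r_j=\partial_{v_j}\E f-\sum_{l<K}(l+1)v_j^l\,\E\sH_lf$. Apply \eqref{eq:rem} to the ensemble without the pole $b_j$, or to $\E^\circ$ if $j=0$. This gives $r_j=O(|v_j|^K)$.

Insert these expansions in Lemma \ref{lem:exact}. By \eqref{eq:miwa}, the terms with $l=0$ give $\mu\sH_0$, and those with $l=1$ cancel. Since $nv_0^2=\sum v_j^2$, the quantity to be bounded equals
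\[
\sum_jv_jr_j-nv_0r_0=\sum_jv_j^2\Big(\frac{r_j}{v_j}-\frac{r_0}{v_0}\Big).
\]
Since $\sum v_j^2(v_j-v_0)=1$, it suffices to prove
\begin{equation}\label{eq:pair}
|r_j/v_j-r_0/v_0|\le C\eps^{K-2}(v_j-v_0).
\end{equation}
This is clear if $v_j\ge v_0/2$, because then $v_j-v_0\ge\frac12\max(|v_j|,|v_0|)$.

Suppose $v_j<v_0/2$, and let $\eta=|v_0|$. Let $\E'$ refer to the ensemble of dimension $N+1$ without the pole $b_j$. For $g\in\cC$, the function $u_g(v,v')=\E'T_vT_{v'}g$ is symmetric on $[v_0,0]^2$. By Corollary \ref{cor:smooth}, its derivatives in either single variable are bounded. Also by that corollary, $u_g$ differs by $O(\eta^{K+1})$ from the part of degree at most $K$ of $\E'\sT(v)\sT(v')g$.

Rescale the square and apply Lemma \ref{lem:mixed} to this difference. Its partial derivatives of order $i\le2$ are then $O(\eta^{K+1-i})$. Hence
\[
r(v,v')=\partial_vu_f-\sum_{l<K}(l+1)v^lu_{\sH_lf}
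\]
is $O(\eta^K)$ and has gradient $O(\eta^{K-1})$. So $r(v,v')/v$ has gradient $O(\eta^{K-2})$ on $[v_0,v_0/2]^2$. As $r_j=r(v_j,v_0)$ and $r_0=r(v_0,v_j)$, this proves \eqref{eq:pair}.
\end{proof}

Put $\sC=\sum_{l\ge3}c_l\sH_l$ and
\[
\Psi_K(f)=\E\big[[e^{-\sC}]_Kf\big].
\]
By \eqref{eq:comm}, $e^{-\sC}(\sD-3\sH_2)=\big(\sD-\sum_{l\ge2}(l+1)c_l\sH_l\big)e^{-\sC}$. Apply Proposition \ref{prop:invariance}, with $K+3$ in place of $K$, to the finitely many coefficients of $[e^{-\sC}]_Kg$. This gives
\begin{equation}\label{eq:psiinv}
\Psi_K\big((\sD-3\sH_2)g\big)=O(\eps^{K+1})\qquad(g\in\cC).
\end{equation}

\subsection{Adding one dimension}
Let $\eta=1/z$. We mark by $+$ all quantities attached to the ensemble $(N+1;b_1,\dots,b_M,2z)$, in its own normalization. Since
\[
V^+(z+x)-V(z+x)=\frac1{z+x}+\frac1{z-x}=2\sum_{l\text{ even}}\eta^{l+1}x^l,
\]
its critical point is again $z$, and
\begin{equation}\label{eq:plus}
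\mu^+=\mu+2\eta,\quad \sigma_+^3=1+2\eta^3,\quad \sigma_+^{l+1}c_l^+=c_l+2\eta^{l+1}\mathbf 1[l\text{ even}],\quad\eps^+=\eps/\sigma_+ .
\end{equation}

\begin{prop}\label{prop:step}
For $f\in\cC$ and $K\ge3$, we have $\Psi_K^+(f)-\Psi_K(f)=O(\eta^3\eps^{K-2})$.
\end{prop}
\begin{proof}
The original configuration arises from $\E^\circ$ by the step $v=-\eta$. The new one arises by the step $v=\eta$, followed by a translation by $-2\eta$ and a dilation by $1/\sigma_+$. By Corollary \ref{cor:smooth}, $\E^+g=\E\mathsf Ag$ holds to every order in $\eta$, where
\[
\mathsf A=\sT(-\eta)^{-1}\sT(\eta)e^{-2\eta\sH_0}\sigma_+^{-\sD}=\exp\Big(2\sum_{l\ge2\text{ even}}\eta^{l+1}\sH_l\Big)\sigma_+^{-\sD}.
\]
Up to $O(\eta^{K+4})$, the difference in question is therefore $\E\mathsf Zf$, where
\[
\mathsf Z=\mathsf A[e^{-\sC^+}]_K-[e^{-\sC}]_K
\]
is expanded in $\eta$ by \eqref{eq:plus} and cut off after $\eta^{K+3}$. This is a polynomial in $\eta$ and the $c_l$, and it is divisible by $\eta^3$.

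Give $\eta$ weight one, and put $t=2\eta^3$. By \eqref{eq:comm} and \eqref{eq:plus}, as formal series,
\[
\mathsf Ae^{-\sC^+}f=e^{-\sC}g(t),\qquad g(t)=e^{t\sH_2}(1+t)^{-\sD/3}f,\qquad g'(t)=\frac{3\sH_2-\sD}{3(1+t)}\,g(t).
\]
Hence $g(t)-f=\sum_{i\ge1}t^i(\sD-3\sH_2)f_i$, with $f_i\in\cC$ depending only on $f$. It follows that
\[
\mathsf Zf-\sum_{1\le i\le K}t^i\,[e^{-\sC}]_K(\sD-3\sH_2)f_i
\]
consists of finitely many monomials, each divisible by $\eta^3$ and of weight greater than $K$. Their expectations are $O(\eta^3\eps^{K-2})$. The subtracted sum has expectation $O(\eta^3\eps^{K+1})$ by \eqref{eq:psiinv}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
\subsection{Matching with $\Airy$}
\begin{proof}[Proof of Theorem \ref{thm:main}]
For fixed $N$, the observable $f(S)$ is bounded and continuous in the eigenvalues, and continuous in $(z,\mu,\sigma)$. So it suffices to prove \eqref{eq:main} for normalized finite ensembles.

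Repeat the step of Proposition \ref{prop:step} $\rho$ times, and let $\Psi_K^{(\rho)}$ be the resulting functional. The parameters $\eta$ and $\eps$ are then divided by $(1+2\rho\eta^3)^{1/3}$. For $K\ge3$,
\[
\sum_{\rho\ge0}\eta^3\eps^{K-2}(1+2\rho\eta^3)^{-(K+1)/3}\le C\eps^{K-2}.
\]
So $\Psi_K^{(\rho)}(f)$ converges, to a limit within $C\eps^{K-2}$ of $\Psi_K(f)$. The expectations $\E_\rho f$ in the $\rho$th ensemble have the same limit, because its parameter $\eps_\rho$ tends to $0$.

From the $\rho$th ensemble delete the $M$ original poles, and lower the dimension $N$ times. For large $\rho$ all intermediate ensembles are tame, so this changes $\E_\rho f$ by $O((M+N)\eps_\rho)\to0$. What remains is a multiple of the $\rho\times\rho$ Laguerre ensemble. Its function $Q$ tends to $x^2$ locally uniformly in $\C$. So passing to its own normalization changes the expectation by $o(1)$.

Let $S^{\rm Lag}_\rho$ be the function \eqref{eq:S} of the $\rho\times\rho$ Laguerre ensemble. We have shown that $\E f(S_\rho^{\rm Lag})$ converges for every $f\in\cC$. By Proposition \ref{prop:moments} and \eqref{eq:herglotz}, these functions are tight for locally uniform convergence, and each $f(S_\rho^{\rm Lag})$ is uniformly integrable. Hence they converge in law to some $S^{\rm Ai}$, with convergence of the expectations.

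Locally uniform convergence of configurations implies vague convergence of their points. By \cite[Theorem 1.4]{RRV}, the largest eigenvalues of the $\rho\times\rho$ Laguerre ensemble, centered by $4\rho$ and divided by $2^{4/3}\rho^{1/3}$, converge jointly to $\Airy$. This normalization is asymptotically equivalent to \eqref{eq:par}, so the poles of $S^{\rm Ai}$ form $\Airy$.

Thus $\Psi_K(f)=\langle f\rangle+O(\eps^{K-2})$ for each $f\in\cC$. Apply this to the coefficients of $[e^{\sC}]_Kf$, with $K=m+3$. Since $[e^{-\sC}]_K[e^{\sC}]_K=1$ up to terms of weight greater than $K$, we obtain \eqref{eq:main}.

If $\eps\to0$, the case $m=0$ gives $S\to S^{\rm Ai}$ in law, hence vague convergence of the points. By Lemma \ref{lem:tilt} no point escapes to $+\infty$. So the ordered points converge jointly.
\end{proof}

\subsection{The first two corrections}
\begin{prop}\label{prop:coeff}
For $g\in\cC_0$,
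\[
\langle\sH_3g\rangle=-\frac\kappa2\langle X_0g\rangle,\qquad
5\langle\sH_4g\rangle=\Big\langle\Big(X_2-\frac1\theta X_0^2\Big)g\Big\rangle,\qquad
4\langle\sH_3^2g\rangle=\Big\langle\Big(\Big(\kappa^2+\frac1\theta\Big)X_0^2-2X_2\Big)g\Big\rangle .
\]
\end{prop}
\begin{proof}
Take the Gaussian ensemble with $R(x)=zx$, where $z=n^{1/3}=1/\eta$. It is normalized, with $\mu=2z^2$ and $Q(x)=x^2/(1+\eta x)$. Its density is proportional to $\Delta(\lambda)^\beta e^{-\theta p_2(\lambda)/(2z)}$.

For $0<v\le\eta$ add the pole $w=z+1/v$. Let $\nu$ be the new spectrum and $\nu'=\nu-\mu$. For $f\in\cC_0$ put
\[
u[f]=\E f(\nu'),\qquad y_p[f]=\E\sum_k(\nu_k')^p\,(\partial_v\nu_k)\,\partial_kf(\nu').
\]
Then $y_0[f]=\partial_vu[f]$. The residue of $\cG_v$ at $\nu_k'$ is $\partial_v\nu_k$. So the Helffer--Sj\"ostrand formula and the proof of Corollary \ref{cor:smooth} show that $y_p[f]$ has bounded derivatives in $v$. We compute $y_0[f]$ in two ways, writing $O_j$ for $O(\eta^j)$ and $a=v(v+\eta)$.

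\emph{Step 1: integration by parts.} By \eqref{eq:dens}, $\Delta(\lambda)^\beta d\lambda\,\cK_w(\lambda,d\nu)=\Delta(\nu)^\beta d\nu\,\cK_{-w}(\nu,d\lambda)$. So $\lambda$ is the spectrum of $\operatorname{diag}(\nu)-\sqrt q\sqrt q^{\,T}$, where the joint density of $(\nu,q)$ is a constant independent of $w$ times
\[
w^{\theta N}\Delta(\nu)^\beta\prod_kq_k^{\theta-1}\exp\Big(-\theta wp_1(q)-\frac\theta{2z}\Big(p_2(\nu)-2\sum_k\nu_kq_k+p_1(q)^2\Big)\Big).
\]
Comparing residues in the reciprocal of \eqref{eq:secular} gives $q_k=wv^2\partial_v\nu_k$. Integration by parts with $q_k\partial_{q_k}$ gives
\[
\E\big[z+q_k(\nu_k-zw-p_1(q))\,\big|\,\nu\big]=0 .
\]
Multiply by $(\nu_k')^p\partial_kf(\nu')$, sum over $k$, and take expectations. Inserting $p_1(q)$ into an expectation amounts to applying $N/w-\theta^{-1}\partial_w$. Using $N=z^3+\kappa$, we get
\[
(1-\eta v^2)\,y_p[f]=u[X_pf]+a\,y_{p+1}[f]-\frac a\theta\,\partial_v\big(v^2y_p[f]\big).
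\]
This yields in turn $y_p[f]=u[X_pf]+O_2$, then $y_1[f]=u[(X_1+aX_2)f]+O_3$, and, after one differentiation, $\partial_vy_0[f]=u[X_0^2f]+O_1$. Substituting these back,
\begin{equation}\label{eq:Y}
\partial_vu[f]=u[\mathsf Yf]+O_5,\qquad
\mathsf Y=\Big(1+\eta v^2-\frac{2av}\theta\Big)X_0+aX_1+a^2X_2-\frac{av^2}\theta X_0^2 .
\end{equation}

\emph{Step 2: the general expansion.} Let $\hat\mu,\hat\sigma,\hat c_l$ be the parameters \eqref{eq:par} of the ensemble $\nu'$. They are computed from $\frac{x^2}{1+\eta x}+\frac v{1-vx}$ at its critical point $x_*=-v^2/2+O_5$, and are analytic in $(v,\eta)$ near the origin. We have $\partial_v\hat\mu=(1-vx_*)^{-2}$, and
\[
\hat\sigma^{l+1}\hat c_l=\frac{(-\eta)^{l-2}}{(1+\eta x_*)^{l+1}}+\frac{v^{l+1}}{(1-vx_*)^{l+1}}\qquad(l\ge2).
\]
Hence $\hat\mu=v+O_4$, $\hat\sigma^3=1+v^3+\frac32\eta v^2+O_6$, $\hat c_3=-\eta+O_4$, and
\[
\partial_v\hat\mu=1-v^3+O_6,\qquad \partial_v\log\hat\sigma=a+O_5,\qquad
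\partial_v\hat c_l=(l+1)v^2\big(v^{l-2}-(-\eta)^{l-2}\big)+O_{l+3}.
\]
Let $\sU f(x)=f(\hat\mu+\hat\sigma x)$ and $\hat\sC=\sum_{l\ge3}\hat c_l\sH_l$, both expanded in $(v,\eta)$. The parameter $\eps$ of $\nu'$ is $O(\eta)$. So Theorem \ref{thm:main} gives $u[f]=\langle e^{\hat\sC}\sU f\rangle$ to every order, uniformly for $0<v\le\eta$. Since $\partial_v^2u[f]$ is bounded, this expansion can be differentiated in $v$.

\emph{Step 3: comparison.} Now \eqref{eq:Y} becomes an identity of power series in $(v,\eta)$ modulo degree $5$, valid for every $f\in\cC_0$. By linearity we may take $f=\sU^{-1}g$. We use
\[
(\partial_v\sU)\sU^{-1}=\frac{\partial_v\hat\mu}{\hat\sigma}X_0+(\partial_v\log\hat\sigma)X_1,\qquad
\sU X_0\sU^{-1}=\frac1{\hat\sigma}X_0,\qquad \sU X_1\sU^{-1}=X_1+\frac{\hat\mu}{\hat\sigma}X_0 .
\]
The identity then reads
\[
av\,\Big\langle(1-\eta\sH_3)\Big(4\sH_3+2\kappa X_0+5(v-\eta)\sH_4-(v+\eta)X_2+\frac v\theta X_0^2\Big)g\Big\rangle=O_5 .
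\]
The factor $av$ has degree $3$, so the coefficients of $1$, $v$ and $\eta$ in the bracket vanish. The first two are the first two claims. The third says $\langle(4\sH_3^2+2\kappa\sH_3X_0+5\sH_4+X_2)g\rangle=0$. Combined with the first claim for $X_0g$ and the second for $g$, it gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(1)]
By \eqref{eq:cbounds}, $\eps^6$ and all monomials of weight at least $3$ are $O(\eps c_4)$. Expand the shift $(\lambda-\mu_*)/\sigma=\lambda'+\kappa c_3/2$ to second order, and apply Theorem \ref{thm:main} with $m=5$. The left side of \eqref{eq:second} becomes
\[
\Big\langle\Big(1+c_3\sH_3+\frac{c_3^2}2\sH_3^2+c_4\sH_4\Big)\Big(1+\frac{\kappa c_3}2X_0+\frac{\kappa^2c_3^2}8X_0^2\Big)f\Big\rangle+O(\eps c_4).
\]
Insert Proposition \ref{prop:coeff}. In weights $1$ and $2$ all terms containing $\kappa$ cancel, and \eqref{eq:second} remains.
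\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem \ref{thm:rate}(2)]
Let $\mathfrak m$ be the intensity measure of $\Airy$. It has infinite mass. Since $S^{\rm Ai}(\ii)$ has all moments, $\int(1+y^2)^{-1}\mathfrak m(dy)<\infty$. By Lemma \ref{lem:tilt} and the Cauchy--Schwarz inequality, $\mathfrak m([y,y+1])$ decays exponentially as $y\to+\infty$.

We claim that the four functionals $f\mapsto\langle Zf\rangle$, for $Z\in\{X_0,X_1,X_2,X_0^2\}$, are linearly independent on linear statistics. A dependence is an equation $t\,\mathfrak m''=(P\mathfrak m)'$ of distributions, where $t\in\R$, $P$ is a polynomial, and $(t,P)\ne0$. The decay at $+\infty$ gives $t\,\mathfrak m'=P\mathfrak m$.

If $t=0$, then $\mathfrak m$ has finite support and hence finite mass. If $t\ne0$, then its density is the exponential of a polynomial. Such a density is constant, or integrable, or grows exponentially at one end. Each case contradicts the properties above, and the claim follows.

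Choose linear statistics $f_1,\dots,f_4$ for which the $4\times4$ matrix $(\langle Zf_j\rangle)$ is invertible. Write $(\lambda-\mu')/\sigma'=A+(1+B)(\lambda-\mu_*)/\sigma$, so that $|A|+|B|=O(\delta)$. Let $e_2$ and $e_3$ be the coefficients of $\langle X_2f\rangle$ and $\langle X_0^2f\rangle$ in \eqref{eq:second}. Taylor's formula in $(A,B)$ and part (1) give
\[
\E f_j\Big(\frac{\lambda-\mu'}{\sigma'}\Big)-\langle f_j\rangle=\big\langle(AX_0+BX_1+e_2X_2+e_3X_0^2)f_j\big\rangle+O\big(\delta(|A|+|B|+c_4)\big).
\]
Since $e_2+\beta e_3=-c_4/5$, for some $j$ the first term is at least $c(|A|+|B|+c_4)$ in absolute value. Taking $\delta$ small finishes the proof.
\end{proof}

\section{Further studies}\label{sec:further}
\subsection{Nonsmooth observables}
We expect \eqref{eq:main} to hold in total variation for the joint law of $\lambda_1',\dots,\lambda_k'$. This would require uniform regularity estimates for their density, which the argument above does not provide.

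\subsection{Necessity of $\eps\to0$}
Theorem \ref{thm:rate} determines the distance to $\Airy$ when $\eps$ is small. We have not proved that an $\Airy$ limit is impossible whenever $\eps$ stays bounded below. The hard edge \cite{RR} and the critical spike \cite{BV} show that the condition cannot simply be dropped.

\subsection{General $\beta$-additions}
For deterministic summands, the subject of the last conjecture in \cite{KX}, the generating function is not a product over the variables. Then \eqref{eq:indep} fails and our proof does not apply.

\medskip
\noindent\textbf{Question:} Does \eqref{eq:main} hold for such additions, once products of the $\sH_l$ are allowed in the exponent?

\appendix
\section{Two auxiliary facts}
\begin{proof}[Proof of Lemma \ref{lem:eigen}]
By reflection, continuity and analyticity, assume that $b>0$ and that $\lambda$ and $x$ are real with distinct entries. The corner $\nu$ of a vector $\Lambda$ has the Dixon--Anderson density
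\[
\frac{\Gamma(\theta N+\theta)}{\Gamma(\theta)^{N+1}}\frac{\Delta(\nu)}{\Delta(\Lambda)^{\beta-1}}\prod_{i,j}|\nu_i-\Lambda_j|^{\theta-1}.
\]
We compute in two ways the limit
\[
\lim_{L\to\infty}\frac{\Gamma(\theta)}{\Gamma(\theta N+\theta)}\,L^{\theta N}e^{-\theta bL}B_{(L,\lambda)}(\theta x,\theta b).
\]
First apply \eqref{eq:branch} with $\Lambda=(L,\lambda)$. The region $\nu_1>L/2$ contributes an exponentially small amount. By dominated convergence and \eqref{eq:dens}, the limit is $(\theta b)^{-\theta N}\int B_\nu(\theta x)\cK_b(\lambda,d\nu)$.

Next exchange the index and the argument of $B$, and apply \eqref{eq:branch} with $\Lambda=(\theta b,\theta x)$ and $u=L$. The integrand now contains $\exp(-L\sum_i(\nu_i-\theta x_i))$, where $\nu_i\ge\theta x_i$. So it concentrates at $\nu=\theta x$, and the limit is $\prod_i(\theta b-\theta x_i)^{-\theta}B_\lambda(\theta x)$.
\end{proof}

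\begin{lem}\label{lem:mixed}
Let $k\ge5$, and let $g$ be continuous on $[0,1]^2$ with $|g|,|\partial_1^kg|,|\partial_2^kg|\le1$. Then $g$ is twice continuously differentiable, with derivatives of order at most two bounded in terms of $k$.
\end{lem}
\begin{proof}
Jackson's theorem holds with uniformly bounded linear approximation operators. Applying them in each variable gives polynomials $P_i$, of degree at most $2^i$ in each variable, with $|g-P_i|\le C2^{-ik}$. By Markov's inequality, the derivatives of order at most two of $P_{i+1}-P_i$ are bounded by $C2^{4i-ik}$. This is summable in $i$.
\end{proof}

\end{document}
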